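\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Main result}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{application*}{Application}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\onN}{\overline{\mathcal{N}}}
\newcommand{\nU}{\mathcal{U}}
\newcommand{\cnk}[2]{\mathcal{N}({#1},{#2})}
\newcommand{\vnk}[2]{\overline{\mathcal{N}}({#1},{#2})}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cech}{\textup{\v{C}ech}}
\newcommand{\vr}{\mathrm{VR}}

\begin{document}

\title{Circular arcs and star clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

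\begin{abstract}
We give a short proof of the theorem of Adamaszek, Adams, Frick, Peterson, and Previte--Johnson that the nerve and the clique complex of finitely many circular arcs each have the homotopy type of a point, a sphere of odd dimension, or a wedge of spheres of one even dimension. The computation consists of three uses of one elementary operation: collapsing the union of the stars of a clique to a point. It does not need the vertex set to be finite, so it also determines the closed \v{C}ech and Vietoris--Rips complexes of the full circle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A collection of sets $\nU$ determines two simplicial complexes. The faces of the \emph{nerve complex} $\nN(\nU)$ are the finite subcollections with a common point, and the faces of the \emph{clique complex} $\onN(\nU)$ are the finite subcollections whose members meet pairwise. Long arcs in a circle can have disconnected intersections, so the Nerve Theorem does not describe these complexes for circular arcs. Their homotopy types were classified by Adamaszek, Adams, Frick, Peterson, and Previte--Johnson \cite[Theorem~9.4]{AAFPP}, and the purpose of this paper is to give a simpler proof of that classification. Write $\cnk{n}{k}$ and $\vnk{n}{k}$ for the two complexes of $n$ evenly-spaced closed arcs of length $k$ in a circle of length $n$.

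\begin{theorem*}[Theorem~\ref{thm:main}]
For every nonempty finite collection $\nU$ of circular arcs there is one pair $(n,k)$ with both $\nN(\nU)\simeq\cnk{n}{k}$ and $\onN(\nU)\simeq\vnk{n}{k}$. Each of these complexes has the homotopy type of a point, a sphere of odd dimension, or a wedge of spheres of one even dimension.
\end{theorem*}

The substance of the theorem lies in the equivalences
\begin{equation}\label{eq:both}
\cnk{n}{k}\ \simeq\ \vnk{n+k}{k}\ \simeq\ \Sigma^2\,\cnk{k}{2k-n},
\end{equation}
the second of which requires $n/2\le k<n$. They are known from \cite{AAFPP}, where they come from two separate arguments. The recursion for nerves \cite[Proposition~3.5]{AAFPP} is proved by sorting the intersections of maximal faces into three types, dismantling an auxiliary complex, and then listing the maximal faces of a second intersection. The comparison with clique complexes \cite[Theorem~8.5]{AAFPP} applies a version of Quillen's Theorem~A to a simplicial map, whose fibers are examined in four cases.

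We get both equivalences by deleting an arc of vertices from the middle complex in \eqref{eq:both}. Deleting an arc of length $k$ shows that this complex and $\cnk{n}{k}$ have the \emph{same} quotient by contractible subcomplexes. Deleting the arc opposite to a vertex leaves a cone on two cliques, and read modulo $k$, the relevant edges between these cliques are the incidences between points and arcs that define $\cnk{k}{2k-n}$. No maximal faces or fibers have to be classified, and neither Quillen's theorem nor the Nerve Theorem is used. For finite complexes the only topological input is that collapsing a contractible subcomplex preserves the homotopy type.

The tool for deleting a clique is the \emph{star cluster} of Barmak \cite{Barmak}; we include the proof. Star clusters were applied to the complexes $\vnk{n}{k}$ by Adamaszek \cite[Section~6]{Adamaszek}, who found a double suspension recursion for them through an auxiliary family of graphs. The first suspension in our Proposition~\ref{prop:suspension} follows his approach, and the second is Barmak's argument for bipartite graphs \cite[Section~3]{Barmak}. Our contribution is the common quotient in Proposition~\ref{prop:compare} and the reading modulo $k$, which together let one lemma handle nerves and clique complexes at once.

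We pass from arbitrary arcs to evenly-spaced ones by removing dominated vertices, as do \cite{AAFPP} and, for graphs, Golumbic \& Hammer \cite{GolumbicHammer}. We shorten this step by discarding redundant points along with redundant arcs, in the manner of Barmak \& Minian \cite{BarmakMinian}. Only nested arcs then have to be considered, and no general position assumption is needed. The algorithmic and equivariant results of \cite{AAFPP} are not treated here.

\begin{application*}
Our proof of \eqref{eq:both} reads the same over $\R$ as over $\Z$. It therefore gives the homotopy types of the closed \v{C}ech and Vietoris--Rips complexes of the whole circle, due to Adamaszek \& Adams \cite{AdamaszekAdams}, without approximating the circle by finite subsets (see Corollary~\ref{cor:circle}).
\end{application*}

\section{Preliminaries}

\subsection*{Simplicial complexes}
Faces are finite sets, and complexes carry the CW topology. The \emph{star} of a vertex $v$ of $K$ is the cone $\st(v)=\{\sigma~|~\sigma\cup\{v\}\in K\}$. For a set of vertices $Q$, the subcomplex $K\setminus Q$ consists of the faces disjoint from $Q$. A \emph{clique} is a set of pairwise adjacent vertices, and $K$ is \emph{flag} if every finite clique is a face. We write $\Sigma$ for unreduced suspension.

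Infinite complexes are not needed for the main result. When they occur, we use that a complex is contractible if each of its finite subcomplexes lies in a contractible subcomplex. This follows from compactness of spheres and Whitehead's theorem \cite[Theorem~4.5]{Hatcher}.

\subsection*{Quotients and domination}
If $C$ is a contractible subcomplex of a CW complex $K$, then $K\simeq K/C$ \cite[Propositions~0.16 and~0.17]{Hatcher}. We use this in the following standard form.

\begin{lemma}\label{lem:quotient}
Let $K=L\cup C$ be a union of subcomplexes, with $C$ contractible and $D=L\cap C$ nonempty. Then $K\simeq L/D$. If $D$ is contractible then $K\simeq L$, and if $L$ is contractible then $K\simeq\Sigma D$.
\end{lemma}

\begin{proof}
We have $K\simeq K/C=L/D$, and $L/D\simeq L$ if $D$ is contractible. If $L$ is contractible, attach a cone to $L$ along $D$. Collapsing the cone gives $L/D$, and collapsing $L$ gives $\Sigma D$.
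\end{proof}

A vertex $v$ is \emph{dominated} by a vertex $w\ne v$ if adding $w$ to any face containing $v$ gives a face. Then $K\setminus\{v\}$ meets $\st(v)$ in a cone with apex $w$, so $K\simeq K\setminus\{v\}$.

\subsection*{Star clusters}
The next lemma is a restatement of \cite[Lemma~3.2]{Barmak}.

\begin{lemma}\label{lem:cluster}
Let $Q$ be a clique in a flag complex $K$ and let $L=K\setminus Q$. Let $D$ consist of the faces of $L$ whose vertices have a common neighbor in $Q$, and suppose $D$ has a vertex. Then $K\simeq L/D$. If $L$ is contractible then $K\simeq \Sigma D$.
\end{lemma}

\begin{proof}
Put $C=\bigcup_{q\in Q}\st(q)$. Then $K=L\cup C$ and $L\cap C=D$, so by Lemma~\ref{lem:quotient} it suffices to show that $C$ is contractible. We may assume $Q$ is finite, and we add the stars one at a time. As $K$ is flag and $Q$ is a clique, $\st(q)\cap\st(q')$ is a cone with apex $q$ for all $q,q'\in Q$. Hence each new star $\st(q)$ meets the union of the earlier ones in a cone with apex $q$, and adding it does not change the homotopy type.
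\end{proof}

\subsection*{Conventions regarding arcs}
An \emph{arc} is any nonempty connected subset of $S^1$. It may be open, closed, or half-open, and it may be a single point or the whole circle.

\section{Nerve and clique complexes of evenly-spaced arcs}\label{sec:even}

In this section and the next, $\Gamma$ is either $\Z$ or $\R$. The parameters $n>0$ and $k\ge0$ belong to $\Gamma$, and \emph{all intervals are taken in $\Gamma$}. Only $\Gamma=\Z$ is used for the main result. We write $\Gamma/n$ for the circle $\Gamma/n\Z$, and $[i,j]_n$ for the image of $[i,j]$ in it.

\begin{definition}
The complex $\cnk{n}{k}$ has vertex set $\Gamma/n$, and its faces are the finite subsets of the arcs $[i,i+k]_n$ for $i\in\Gamma$. The complex $\vnk{n}{k}$ is the flag complex with the same $1$-skeleton.
\end{definition}

A point $p$ lies in $[i,i+k]_n$ exactly when $i$ lies in $[p-k,p]_n$. Thus $\cnk{n}{k}$ and $\vnk{n}{k}$ are the nerve and the clique complex of the arcs $[i,i+k]_n$, indexed by $i\in\Gamma/n$.

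All of our work takes place in $\vnk{n+k}{k}$. For $0<y-x<n+k$, the vertices $x$ and $y$ of this complex are adjacent if and only if
\begin{equation}\label{eq:adjacent}
y-x\le k\quad\text{or}\quad y-x\ge n.
\end{equation}
Two cases are immediate.
\begin{itemize}
\item If the interval $(k,n)$ is empty, then $\cnk{n}{k}$ and $\vnk{n+k}{k}$ are full simplices.
\item If $k=0$, then both are the discrete set $\Gamma/n$.
\end{itemize}

\begin{proposition}\label{prop:compare}
For $0<k<n$ we have $\vnk{n+k}{k}\simeq\cnk{n}{k}$. If moreover $2k<n$, then both complexes are homotopy equivalent to $S^1$.
\end{proposition}

\begin{proof}
Represent the vertices of $K=\vnk{n+k}{k}$ by $(0,n+k]$, and consider the clique $Q=[n,n+k]$. By \eqref{eq:adjacent}, the faces of $L=K\setminus Q$ are the finite subsets of $(0,n)$ of diameter at most $k$, and the neighbors in $(0,n)$ of the vertex $n+j\in Q$ form the set
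\[ A_j=(0,j]\cup[n-k+j,n),\qquad j\in[0,k]. \]
Lemma~\ref{lem:cluster} gives $K\simeq L/D$, where $D$ consists of the faces of $L$ contained in some $A_j$.

Now regard $(0,n)$ as the set of nonzero vertices of $\cnk{n}{k}$, so that $L\subseteq\cnk{n}{k}$. The arcs of length $k$ through $0$ are the sets $[j-k,j]_n=A_j\cup\{0\}$ for $j\in[0,k]$. Any other arc of length $k$ is a subinterval of $(0,n)$, and its finite subsets belong to $L$. Therefore
\[ \cnk{n}{k}=L\cup\st(0)\quad\text{and}\quad L\cap\st(0)=D, \]
and Lemma~\ref{lem:quotient} gives $\cnk{n}{k}\simeq L/D$ as well.

Suppose $2k<n$. The two parts of $A_j$ are at least $n-k>k$ apart, so no face of $L$ meets both. Hence $D$ is the disjoint union of the full simplices on $(0,k]$ and $[n-k,n)$. Also, $L$ is contractible. Indeed, any finite set of its vertices can be enlarged to a set $x_1<\dots<x_s$ with consecutive differences at most $k$, and from the subcomplex induced on this set we can remove $x_1,\dots,x_{s-1}$ in turn, each being dominated by the next. Thus $K\simeq\Sigma D\simeq S^1$.
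\end{proof}

\section{The double suspension and the homotopy types}

We now delete a different clique from the same complex.

\begin{proposition}\label{prop:suspension}
If $(k,n)$ is nonempty and $2k\ge n$, then $\vnk{n+k}{k}\simeq\Sigma^2\,\cnk{k}{2k-n}$.
\end{proposition}

\begin{proof}
Divide the vertices of $K=\vnk{n+k}{k}$ into $\{0\}$ and the three intervals
\[ X=(0,k],\qquad B=(k,n),\qquad Y=[n,n+k). \]
Each of these has diameter at most $k$ and so is a clique. The neighbors of $0$ are exactly the vertices in $X\cup Y$. Thus $K\setminus B$ is a cone with apex $0$, and Lemma~\ref{lem:cluster} gives $K\simeq\Sigma D$, where $D$ consists of the finite cliques in $X\cup Y$ with a common neighbor in $B$.

By \eqref{eq:adjacent}, the neighbors in $B$ of $x\in X$ form the nonempty initial segment $\{b\in B~|~b\le x+k\}$, and those of $y\in Y$ form the nonempty terminal segment $\{b\in B~|~b\ge y-k\}$. Finitely many such segments have a common point if and only if $y-k\le x+k$ for all $x$ and $y$ involved. This is a condition on pairs, so $D$ is flag. In $D$ the sets $X$ and $Y$ are cliques, and $x\in X$ is adjacent to $y\in Y$ if and only if
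\begin{equation}\label{eq:cross}
y-x\le k\quad\text{or}\quad n\le y-x\le 2k.
\end{equation}

Put $k'=2k-n$, so that $0\le k'<k$, and write $y=n+j$ with $j\in[0,k)$. Since $x\le k\le j+k$, condition \eqref{eq:cross} says that
\[ x\in[j-k'+k,\,j+k]\quad\text{or}\quad x\in[j-k',\,j]. \]
No other translate of $[j-k',j]$ by a multiple of $k$ meets $X=(0,k]$. So if we identify $X$ with $\Gamma/k$, the neighbors of $y$ in $X$ form the arc $[j-k',j]_k$, and every arc of length $k'$ occurs as $j$ runs through $[0,k)$.

Apply Lemma~\ref{lem:cluster} to the clique $Y$ in $D$. The complex $D\setminus Y$ is the full simplex on $X$, and we have just seen that its faces with a common neighbor in $Y$ form $\cnk{k}{k'}$. Hence $D\simeq\Sigma\,\cnk{k}{k'}$.
\end{proof}

\begin{example}
Take $\Gamma=\Z$, $n=6$, and $k=3$. Then $D$ consists of the solid triangles $X=\{1,2,3\}$ and $Y=\{6,7,8\}$, joined by the three edges $\{1,7\}$, $\{2,8\}$, $\{3,6\}$ whose ends agree modulo $3$. So $D\simeq S^1\vee S^1$, and $\cnk{6}{3}\simeq\vnk{9}{3}\simeq S^2\vee S^2$.
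\end{example}

The homotopy types can now be read off from a division with remainder. For $\Gamma=\Z$ the next theorem recovers \cite[Theorem~3.6]{AAFPP} and \cite[Corollary~6.7]{Adamaszek}.

\begin{theorem}\label{thm:types}
Suppose $(k,n)$ is nonempty. Put $m=n-k$ and write $k=lm+\rho$, with $l\ge0$ an integer and $0\le\rho<m$. Then
\[ \cnk{n}{k}\simeq\vnk{n+k}{k}\simeq
\begin{cases}
S^{2l+1} & \text{if }\rho>0,\\
\bigvee S^{2l} & \text{if }\rho=0,
\end{cases} \]
where the wedge has $m-1$ summands if $\Gamma=\Z$, and continuum many if $\Gamma=\R$.
\end{theorem}

\begin{proof}
We use induction on $l$. If $l=0$, then either $k=0$ and both complexes are the discrete set $\Gamma/m$, or $0<2k<n$ and Proposition~\ref{prop:compare} applies. If $l\ge1$, then $2k\ge n$, and Propositions~\ref{prop:compare} and~\ref{prop:suspension} give
\[ \cnk{n}{k}\simeq\vnk{n+k}{k}\simeq\Sigma^2\,\cnk{n-m}{k-m}. \]
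The pair $(n-m,k-m)$ has the same $m$ and $\rho$, with $l-1$ in place of $l$.
\end{proof}

This determines every $\vnk{n}{k}$ too: either the interval $(k,n-k)$ is empty and $\vnk{n}{k}$ is a full simplex, or the theorem applies to the pair $(n-k,k)$.

\section{Reduction of arbitrary circular arcs}

In this section $\Gamma=\Z$. It remains to replace a finite collection of arcs by an evenly-spaced one.

\begin{theorem}\label{thm:main}
For every nonempty finite collection $\nU$ of arcs in $S^1$ there are integers $0\le k<n$ with
\[ \nN(\nU)\simeq\cnk{n}{k}\quad\text{and}\quad\onN(\nU)\simeq\vnk{n}{k}. \]
Consequently each of $\nN(\nU)$ and $\onN(\nU)$ has the homotopy type of a point, a sphere of odd dimension, or a wedge of spheres of one even dimension.
\end{theorem}

\begin{proof}
Choose a finite set $P\subseteq S^1$ containing a point of every nonempty intersection of one or more arcs of $\nU$. Replacing each arc $U_i$ by $V_i=U_i\cap P$ changes neither complex. Each $V_i$ is a nonempty set of cyclically consecutive points of $P$, and this remains true under the following two moves.
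\begin{itemize}
\item[(a)] If $V_i\subseteq V_j$ for some $j\ne i$, discard $V_i$. The vertex $i$ is dominated by $j$ in both complexes, so both homotopy types are preserved.
\item[(b)] If $p\ne p'$ are points of $P$ and every $V_i$ containing $p$ also contains $p'$, delete $p$ from $P$ and from all the $V_i$. No intersection becomes empty, so neither complex changes.
\end{itemize}
Make these moves until none is possible, and then identify $P$ with $\Z/n$ in cyclic order.

If some $V_i$ equals $P$, then it is the only set by (a), and $n=1$ by (b), so we take $k=0$. Otherwise $n\ge2$ and every $V_i$ has a first point. By (a), different sets have different first points. By (b), every $p\in P$ is a first point, since otherwise all sets containing $p$ would contain $p-1$. The collection therefore consists of one arc $[p,p+k_p]_n$ for each $p\in\Z/n$, where $0\le k_p\le n-2$. The arc starting at $p+1$ is not contained in the arc starting at $p$, so $k_{p+1}\ge k_p$. Going around the circle, we see that all the $k_p$ have the same value $k$. The two complexes are then $\cnk{n}{k}$ and $\vnk{n}{k}$, and each is either a full simplex or described by Theorem~\ref{thm:types}.
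\end{proof}

\section{Application to the full circle}

Give $S^1=\R/\Z$ the arc-length metric. Let $\cech(S^1;r)$ be the nerve of all closed arcs of length $2r$, and let $\vr(S^1;r)$ be the complex of finite subsets of diameter at most $r$. Taking $\Gamma=\R$ gives the closed case of the main result of \cite{AdamaszekAdams}. Here $\mathfrak c$ is the cardinality of the continuum.

\begin{corollary}\label{cor:circle}
For $0<r<\frac12$ and an integer $l\ge0$ we have
\[ \cech(S^1;r)\simeq
\begin{cases}
S^{2l+1} & \text{if }\frac{l}{l+1}<2r<\frac{l+1}{l+2},\\
\bigvee^{\mathfrak c}S^{2l} & \text{if }2r=\frac{l}{l+1},
\end{cases}
\qquad
\vr(S^1;r)\simeq
\begin{cases}
S^{2l+1} & \text{if }\frac{l}{2l+1}<r<\frac{l+1}{2l+3},\\
\bigvee^{\mathfrak c}S^{2l} & \text{if }r=\frac{l}{2l+1}.
\end{cases} \]
\end{corollary}

\begin{proof}
The complexes are $\cnk{1}{2r}$ and $\vnk{1}{r}$. Apply Theorem~\ref{thm:types} with $(n,k)=(1,2r)$ and with $(n,k)=(1-r,r)$, noting that $lm\le k<(l+1)m$ is equivalent to $\frac{l}{l+1}\le\frac kn<\frac{l+1}{l+2}$, with equality on the left exactly when $\rho=0$.
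\end{proof}

\end{document}
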